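\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\tikzset{curly/.style={thick,decorate,decoration={snake,amplitude=.3mm,segment length=1.6mm}},
         every node/.style={font=\scriptsize}}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}

\def\eop{\hfill\rule{6pt}{6pt}\medskip}
\def\pf{\noindent\textbf{Proof: }}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\def\dun{\dot{\U}^+_n}
\def\eps{\varepsilon}
\def\sm{\setminus}

\newcommand{\ladder}{
\draw[thick] (0,-2.6)--(0.6,-1.6)--(0.6,1.6)--(0,2.6);
\draw[thick] (7,-2.6)--(6.4,-1.6)--(6.4,1.6)--(7,2.6);
\draw[thick] (0.6,-1.6)--(6.4,1.6);
\draw[thick] (6.4,-1.6)--(0.6,1.6);
\draw[curly] (3.5,-2.6)--(4.9,0);
\draw[curly] (4.9,0)--(3.5,2.6);}
\newcommand{\ladderdots}{
\fill (0.6,0) circle (4.5pt) node[left] {$\pi_\alpha$};
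\fill (6.4,0) circle (4.5pt) node[right] {$\pi_\beta$};
\fill (3.93,-1.8) circle (4.5pt) node[right] {$\pi_{\bar\gamma}$};}

\title{A short proof of the thick Reidemeister moves for categorified quantum $sl(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sto\v si\'c's thick Reidemeister 2 and Reidemeister 3 moves for categorified quantum $sl(n)$, for all thicknesses and over the integers. In the polynomial representation, the thick Reidemeister 3 move becomes the expansion of the determinant of a sum of two matrices.
\end{abstract}

\noindent{\small \textbf{Keywords: } categorified quantum groups; thick calculus; Cauchy determinant}

\section{Introduction}

Quantum groups can be categorified by planar diagrams. This was done for $\mathfrak{sl}_2$ by Lauda \cite{La}, and in higher rank by Khovanov and Lauda \cite{KL1,KL3}; Rouquier \cite{Ro} found a closely related construction. For the positive half of quantum $\mathfrak{sl}_n$ one obtains a monoidal category $\U_n^+$, whose Karoubi envelope $\dun$ contains objects lifting the divided powers. The thick calculus of Khovanov, Lauda, Mackaay and Sto\v si\'c \cite{KLMS} describes morphisms between these objects. Its applications include the canonical basis for $\mathfrak{sl}_3$ \cite{St1} and the $\mathfrak{sl}_n$ link homologies \cite{QR}.

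Thick strands of adjacent colors interact through two relations, the thick R2 and R3 moves. Sto\v si\'c stated them in \cite{St1} and proved them in \cite{St2}, and we know of no other proof of the R3 move. His argument first treats a thin middle strand, by two inductions. A thick middle strand is then broken into thin ones, which cross one at a time. The resulting nested sums are reduced by repeated R2 moves and cancellations.

In this paper we prove both moves directly. We let the diagrams act on polynomials and compare coefficients. What remains of the R3 move is obtained by taking determinants in the identity
\begin{equation}\label{idea}
\frac{p(x)}{x-y}=\frac{p(x)-p(y)}{x-y}+\frac{p(y)}{x-y},
\end{equation}
where $p$ is a polynomial attached to the middle strand. The two outer terms give Cauchy determinants. The minors of the middle term, a Bezoutian, are exactly the Littlewood--Richardson decorations of the R3 move. There is no induction on thickness, and no relation of the thick calculus is assumed. Apart from textbook facts on determinants and symmetric polynomials, we only need the faithfulness of the polynomial action of thin diagrams \cite{KL1}.

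The individual tools are known. The action of splitters by inclusion and symmetrization is standard (see e.g.\ \cite{SW,MM}). Checking a relation one subset of variables at a time is how Robert and Wagner \cite{RW} verify foam relations. Bezoutians have long been studied through Schur functions (see e.g.\ \cite{LP}), and the determinant (\ref{LR}) below is also the last step in \cite{St2}. Related Leibniz rules for Demazure operators appear in \cite{EKLP}. Our contribution is the reduction of the thick R3 move to (\ref{idea}).

Section \ref{cat} recalls the definitions and states the two moves, and Section \ref{act} describes the action on polynomials. The moves are proved in Sections \ref{sR2} and \ref{sR3}. In Section \ref{add}, which is not needed for the main result, the same argument gives the remaining relations of \cite{St2}.

\section{The category $\dun$}\label{cat}

Fix $n\ge2$. The elements of $\{1,\ldots,n-1\}$ are called colors, and $i,j$ are adjacent if $|i-j|=1$. Diagrams are read from bottom to top. All relations below are homogeneous, and we omit grading shifts.

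\subsection{The category $\U_n^+$}

The additive $\Z$-linear monoidal category $\U_n^+$ is generated by one object $\E_i$ for each color, by dots $\E_i\to\E_i$, and by crossings $\E_i\E_j\to\E_j\E_i$. Write $\xi_r$ for a dot on the $r$-th strand and $\psi_r$ for the crossing of strands $r$ and $r+1$. The relations on $\E_i\E_j$ are
\[
\xi_1\psi_1-\psi_1\xi_2=\psi_1\xi_1-\xi_2\psi_1=
\begin{cases}1,& i=j,\\ 0,& i\ne j,\end{cases}
\qquad
\psi_1^2=\begin{cases}0,& i=j,\\ \xi_1+\xi_2,& |i-j|=1,\\ 1,& |i-j|\ge2.\end{cases}
\]
On $\E_i\E_j\E_k$, the difference $\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ is $1$ if $i=k$ is adjacent to $j$, and $0$ otherwise.

\subsection{Thick calculus}

Let $\dun$ be the Karoubi envelope of $\U_n^+$. We follow \cite[Section 2]{KLMS}. On $a$ strands of color $i$, let $D_a$ be the product of crossings along a reduced word of the longest permutation, and put
\[
\delta_a=\xi_1^{a-1}\xi_2^{a-2}\cdots\xi_{a-1},\qquad e_a=\delta_aD_a .
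\]
Then $e_a$ is an idempotent. Its image $\E_i^{(a)}$ is drawn as a strand of thickness $a$; strands of thickness $0$ are erased. Decorating this strand by a symmetric polynomial $g$ gives the morphism $g(\xi_1,\ldots,\xi_a)e_a$. The two splitters are
\[
\begin{array}{lll}
\text{merge:}& e_{a+b}(e_a\otimes e_b)&:\ \E_i^{(a)}\E_i^{(b)}\to\E_i^{(a+b)},\\[2pt]
\text{split:}& (\delta_a\otimes\delta_b)D_{a+b}&:\ \E_i^{(a+b)}\to\E_i^{(a)}\E_i^{(b)}.
\end{array}
\]
A crossing of two thick strands of the same color is a merge followed by a split. For different colors it is the crossing of the two bundles of thin strands, with the idempotents placed at the four ends.

\subsection{Schur polynomials}

An alphabet is a finite ordered set of variables. For alphabets $A=(x_1,x_2,\ldots)$ and $B=(y_1,y_2,\ldots)$ put
\[
\Delta(A)=\prod_{r<s}(x_r-x_s),\qquad \nabla(B)=\prod_{r<s}(y_s-y_r),\qquad R(A,B)=\prod_{r,s}(x_r-y_s).
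\]
Let $P(k)$ be the set of partitions with at most $k$ parts, and $P(k,d)$ the set of those contained in the rectangle $K_{k,d}=(d^k)$. For $d<0$ we agree that $P(k,d)$ is empty, except that $P(0,d)$ always consists of the empty partition. The conjugate of $\alpha$ is $\bar\alpha$. For $\alpha\in P(k,d)$ and $K=K_{k,d}$, we write $K-\alpha=(d-\alpha_k,\ldots,d-\alpha_1)$ and $\hat\alpha=\overline{K-\alpha}$.

The Schur polynomial in $k$ variables is $\pi_\alpha(A)=\det[x_r^{\alpha_s+k-s}]/\Delta(A)$ for $\alpha\in P(k)$, and is zero for other $\alpha$. The elementary symmetric polynomials are denoted $\eps_t$, with $\eps_t=0$ for $t<0$. The coefficients of the Schur function $\pi_\lambda$ in $\pi_\alpha\pi_\gamma$ and in $\pi_\alpha\pi_\beta\pi_\gamma$ are $c^\lambda_{\alpha\gamma}$ and $c^\lambda_{\alpha\beta\gamma}$.

We use two standard facts. The dual Jacobi--Trudi formula \cite[I.5]{Ma} says that
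\[
\det[\eps_{\lambda_s-\alpha_r+r-s}]_{r,s=1}^k=\sum_\gamma c^\lambda_{\alpha\gamma}\,\pi_{\bar\gamma},\qquad \lambda,\alpha\in P(k).
\]
Also, for $\beta\in P(k,d)$, the coefficient $c^K_{\beta\mu}$ is $1$ if $\mu=K-\beta$ and $0$ otherwise \cite[Section 9.4]{Fu}, so that $c^K_{\alpha\beta\gamma}=c^{K-\beta}_{\alpha\gamma}$. Taking $\lambda=K-\beta$ gives
\begin{equation}\label{LR}
\det[\eps_{d-\beta_{k+1-s}-\alpha_r+r-s}]_{r,s=1}^k=\sum_\gamma c^{K_{k,d}}_{\alpha\beta\gamma}\,\pi_{\bar\gamma},
\qquad \alpha\in P(k),\ \beta\in P(k,d).
\end{equation}
A nonzero term on the right has $\alpha,\gamma\in P(k,d)$.

\subsection{The thick moves}

From now on $i$ and $j$ are any two adjacent colors, in either order. As in \cite{St2}, strands of color $i$ are straight, strands of color $j$ are curly, and labels give thicknesses. The following hold in $\dun$ for all $a,b,c\ge0$.

\begin{proposition}[Thick R2 Move]\label{R2}
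\[
\begin{tikzpicture}[scale=0.42,baseline=-2pt]
\draw[thick] (0,-2.6) node[below] {$a$}--(2,0)--(0,2.6);
\draw[curly] (2,-2.6)--(0,0);
\draw[curly] (0,0)--(2,2.6);
\node[below] at (2,-2.6) {$c$};
\end{tikzpicture}
\quad=\ \sum_{\alpha\in P(a,c)}\
\begin{tikzpicture}[scale=0.42,baseline=-2pt]
\draw[thick] (0,-2.6) node[below] {$a$}--(0,2.6);
\draw[curly] (2,-2.6)--(2,2.6);
\node[below] at (2,-2.6) {$c$};
\fill (0,0) circle (4.5pt) node[left] {$\pi_\alpha$};
\fill (2,0) circle (4.5pt) node[right] {$\pi_{\hat\alpha}$};
\end{tikzpicture}
\]
\end{proposition}

\begin{proposition}[Thick R3 Move]\label{R3}
\[
\begin{tikzpicture}[scale=0.42,baseline=-2pt]
\draw[thick] (0,-2.6) node[below] {$a$}--(4,2.6) node[above] {$a$};
\draw[thick] (4,-2.6) node[below] {$b$}--(0,2.6) node[above] {$b$};
\draw[curly] (2,-2.6)--(0.6,0);
\draw[curly] (0.6,0)--(2,2.6);
\node[below] at (2,-2.6) {$c$};
\end{tikzpicture}
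=\sum_{k=0}^{\min(a,b,c)}\ \sum_{\alpha,\beta,\gamma\in P(k,c-k)} c^{K_{k,c-k}}_{\alpha\beta\gamma}
\begin{tikzpicture}[scale=0.42,baseline=-2pt]
\ladder\ladderdots
\node[below] at (0,-2.6) {$a$}; \node[below] at (3.5,-2.6) {$c$}; \node[below] at (7,-2.6) {$b$};
\node[above] at (0,2.6) {$b$}; \node[above] at (7,2.6) {$a$};
\node at (0.2,1.1) {$k$}; \node at (6.8,1.1) {$k$};
\node at (2.3,-1.45) {$a-k$}; \node at (2.3,1.45) {$b-k$};
\end{tikzpicture}
\]
\end{proposition}

On the left the curly strand passes to the left of the crossing. On the right, a vertical strand of thickness $k$ splits off on each side. The curly strand passes between these two, to the right of the crossing of the strands $a-k$ and $b-k$.

\section{The action on polynomials}\label{act}

To a sequence of thin strands of colors $i$ and $j$, attach the polynomial ring over $\Z$ with one variable for each strand. The variables of color $i$ are $x_1,x_2,\ldots$ and those of color $j$ are $z_1,z_2,\ldots$, each numbered from left to right. Let the generators act as follows.
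\begin{itemize}
\item A dot multiplies by the variable of its strand.
\item A crossing of equal colors, with variables $t$ on the left and $t'$ on the right, is the divided difference $f\mapsto (f-f|_{t\leftrightarrow t'})/(t-t')$.
\item A crossing $\E_i\E_j\to\E_j\E_i$ is the identity. A crossing $\E_j\E_i\to\E_i\E_j$ multiplies by $x+z$, the sum of the variables of its two strands.
\end{itemize}
By \cite[Section 2.3]{KL1}, \emph{these rules respect the relations, and a $\Z$-linear combination of diagrams that acts as zero is zero in $\U_n^+$.} We recall the reason for the second claim. The relations reduce any diagram to a combination, with polynomial coefficients, of one fixed reduced diagram for each permutation. Such a diagram acts as the corresponding permutation of the variables, times a nonzero rational function, plus terms from shorter permutations. Finally, distinct permutations of the variables are linearly independent over the rational functions.

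On $a$ strands with alphabet $A$, the operator $D_a$ is $f\mapsto\sum_{w\in S_a}w\big(f/\Delta(A)\big)$ \cite[Chapter 10]{Fu}. Its values are symmetric, and $D_a(\delta_af)=f$ for symmetric $f$. So the image of $e_a$ consists of the products $\delta_af$ with $f$ symmetric in $A$, and we identify $\delta_af$ with $f$.

Thus each thick strand carries an alphabet, and thick diagrams act on polynomials that are symmetric in each alphabet. A morphism in $\dun$ is unchanged by precomposing with the idempotent of its source. Hence \emph{two combinations of thick diagrams that act in the same way are equal over $\Z$.}

For a curly strand with alphabet $Z$, where $|Z|=c$, put
\[
p(x)=\prod_{z\in Z}(x+z)=\sum_{u\ge0}x^u\eps_{c-u}(Z),\qquad p(A)=\prod_{x\in A}p(x).
\]

\begin{lemma}\label{rules}
A decoration acts by multiplication, and a split acts as the inclusion. The merge of $a$ and $b$ into a strand with alphabet $X$ acts by
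\[
f\longmapsto\sum_{X=A\sqcup B}\frac{f(A,B)}{R(A,B)},\qquad |A|=a,\ |B|=b.
\]
A curly strand crossing a straight strand with alphabet $A$ acts as the identity if it moves to the left, and as multiplication by $p(A)$ if it moves to the right.
\end{lemma}

\pf The claim on decorations is immediate. A split sends $\delta_{a+b}f$ to $(\delta_a\otimes\delta_b)f$. A merge sends $(\delta_a\otimes\delta_b)f$ to $\delta_{a+b}$ times
\[
\sum_{w\in S_{a+b}}w\left(\frac{(\delta_a\otimes\delta_b)f}{\Delta(A)\Delta(B)R(A,B)}\right),
\]
where $A$ consists of the first $a$ variables and $B$ of the rest. The sum over $S_a\times S_b$ is $f/R(A,B)$, and the cosets correspond to the decompositions of $X$. Lastly, a crossing of two bundles of different colors acts by $1$ or by $p(A)$. Both are symmetric in $A$ and in $Z$, so they commute with the idempotents. \eop

\section{Proof of Proposition \ref{R2} -- Thick R2 move}\label{sR2}

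By Lemma \ref{rules}, the left side acts as multiplication by $p(A)$, where $|A|=a$. We have $\Delta(A)p(A)=\det[x_r^{a-s}p(x_r)]$ and $x^{a-s}p(x)=\sum_{u\ge0}x^u\eps_{c+a-s-u}(Z)$. The Cauchy--Binet formula, with exponents $u_r=\alpha_r+a-r$, gives
\[
p(A)=\sum_{\alpha\in P(a)}\pi_\alpha(A)\det[\eps_{c-\alpha_r+r-s}(Z)]=\sum_{\alpha\in P(a,c)}\pi_\alpha(A)\,\pi_{\hat\alpha}(Z).
\]
The second equality is (\ref{LR}) with $d=c$ and $\beta$ empty. The result is the classical dual Cauchy identity, and its right side is the action of the right side of Proposition \ref{R2}. \eop

\section{Proof of Proposition \ref{R3} -- Thick R3 move}\label{sR3}

For alphabets $I,J$ of the same size $k$, collect the decorations into
\[
W(I,J)=\sum_{\alpha,\beta,\gamma\in P(k,c-k)}c^{K_{k,c-k}}_{\alpha\beta\gamma}\,\pi_\alpha(I)\,\pi_\beta(J)\,\pi_{\bar\gamma}(Z).
\]
This is zero for $k>c$, so the bound $k\le c$ in Proposition \ref{R3} may be dropped.

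\subsection{Comparing coefficients}\label{coeff}

Let $U$ and $V$ be the alphabets of the top left and top right strands, so $|U|=b$ and $|V|=a$. Apply both sides to a polynomial $f$, suppressing its dependence on $Z$. By Lemma \ref{rules}, each side gives a linear combination of the polynomials $f(A,B)$, where $U\sqcup V=A\sqcup B$ and $|A|=a$. It suffices to show that the coefficients agree.

On the left side, the coefficient of $f(A,B)$ is
\begin{equation}\label{left}
\frac{p(U)}{R(A,B)}.
\end{equation}
On the right side, name the alphabets as follows.
\[
\begin{tikzpicture}[scale=0.55,baseline=-2pt]
\ladder
\node[below] at (0,-2.6) {$A$}; \node[below] at (3.5,-2.6) {$Z$}; \node[below] at (7,-2.6) {$B$};
\node[above] at (0,2.6) {$U$}; \node[above] at (7,2.6) {$V$};
\node[left] at (0.6,0) {$I$}; \node[right] at (6.4,0) {$J$};
\node at (2.1,-1.45) {$A\sm I$}; \node at (5.3,-1.7) {$B\sm J$};
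\node at (2.1,1.45) {$U\sm I$}; \node at (5.3,1.7) {$V\sm J$};
\end{tikzpicture}
\]
The two top merges sum over $I\subset U$ and $J\subset V$. The central crossing sums over all ways of dividing the other variables into $A\sm I$ and $B\sm J$. The curly strand contributes $p(B\sm J)$. So the coefficient of $f(A,B)$ is
\begin{equation}\label{right}
\sum_{\substack{I\subset A\cap U,\ J\subset B\cap V\\ |I|=|J|}}
\frac{W(I,J)\;p(B\sm J)}{R(I,U\sm I)\,R(V\sm J,J)\,R(A\sm I,B\sm J)}.
\end{equation}

Put $S=A\cap U$, $T=B\cap V$, $S'=A\cap V$ and $T'=B\cap U$. Then
\[
A=S\sqcup S',\qquad B=T\sqcup T',\qquad U=S\sqcup T',\qquad V=S'\sqcup T,
\]
and $|S|=|T|$ because $|U|=|B|$. In (\ref{left}), and in every term of (\ref{right}), the factors involving $S'$ or $T'$ multiply to
\[
\frac{p(T')}{R(S,T')\,R(S',T)\,R(S',T')}.
\]
For (\ref{right}) this follows from $R(I,T')R(S\sm I,T')=R(S,T')$ and $R(S',J)R(S',T\sm J)=R(S',T)$. After cancelling this common factor, it remains to prove
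\begin{equation}\label{key}
\frac{p(S)}{R(S,T)}=\sum_{\substack{I\subset S,\ J\subset T\\ |I|=|J|}}
\frac{W(I,J)}{R(I,S\sm I)\,R(T\sm J,J)}\cdot\frac{p(T\sm J)}{R(S\sm I,T\sm J)}.
\end{equation}

\subsection{The determinant of a sum}

For a function $F(x,y)$ and alphabets $S,T$ of equal size, put
\[
[F](S,T)=\frac{\det[F(x,y)]_{x\in S,\,y\in T}}{\Delta(S)\nabla(T)}.
\]
This does not depend on the orderings of $S$ and $T$. Cauchy's determinant formula says that $[1/(x-y)](S,T)=1/R(S,T)$. Rescaling rows or columns gives
\begin{equation}\label{cauchy}
\left[\frac{p(x)}{x-y}\right](S,T)=\frac{p(S)}{R(S,T)},\qquad
\left[\frac{p(y)}{x-y}\right](S,T)=\frac{p(T)}{R(S,T)}.
\end{equation}

The determinant of a sum of two matrices is the signed sum of the products of a minor of the first and the complementary minor of the second. For the minor with rows $I$ and columns $J$, the sign is the product of the signs of the shuffles that bring $I$ and $J$ to the front. The same two signs occur in
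\begin{align*}
\Delta(S)&=\pm\,\Delta(I)\,\Delta(S\sm I)\,R(I,S\sm I),\\
\nabla(T)&=\pm\,\nabla(J)\,\nabla(T\sm J)\,R(T\sm J,J).
\end{align*}
They therefore cancel, and
\begin{equation}\label{sum}
[F+G](S,T)=\sum_{\substack{I\subset S,\ J\subset T\\ |I|=|J|}}
\frac{[F](I,J)\;[G](S\sm I,T\sm J)}{R(I,S\sm I)\,R(T\sm J,J)}.
\end{equation}

\begin{lemma}\label{bez}
Let $H(x,y)=\dfrac{p(x)-p(y)}{x-y}$. Then $[H](I,J)=W(I,J)$.
\end{lemma}

\pf Let $k=|I|=|J|$. We have
\[
H(x,y)=\sum_{u,v=0}^{c-1}x^u\,\eps_{c-1-u-v}(Z)\,y^v,
\]
so the matrix of $H$ is a product of three matrices. Apply the Cauchy--Binet formula twice. List the $k$ chosen exponents of $x$ in decreasing order and those of $y$ in increasing order:
\[
u_r=\alpha_r+k-r,\qquad v_s=\beta_{k+1-s}+s-1,\qquad \alpha,\beta\in P(k,c-k).
\]
The minors of the outer matrices are $\Delta(I)\pi_\alpha(I)$ and $\nabla(J)\pi_\beta(J)$. Hence
\[
[H](I,J)=\sum_{\alpha,\beta\in P(k,c-k)}\pi_\alpha(I)\,\pi_\beta(J)\,\det[\eps_{c-k-\beta_{k+1-s}-\alpha_r+r-s}(Z)],
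\]
which is $W(I,J)$ by (\ref{LR}). \eop

Now take $F=H$ and $G=p(y)/(x-y)$ in (\ref{sum}), so that $F+G=p(x)/(x-y)$. By (\ref{cauchy}) and Lemma \ref{bez}, the result is exactly (\ref{key}). This proves Proposition \ref{R3}. \eop

\section{Additional thick relations}\label{add}

In \cite[Section 6]{St2} the two moves are used to pass a curly strand across a thick edge whose top and bottom thicknesses need not match. The two formulas given there are the cases $m\le0$ and $m\ge0$ of the following.

\begin{proposition}\label{edge}
Let $a,b,c\ge0$ and $-b\le m\le a$. Then
\[
\begin{tikzpicture}[scale=0.4,baseline=-2pt]
\draw[thick] (0,-2.6) node[below] {$a$}--(2,-0.7)--(4,-2.6) node[below] {$b$};
\draw[thick] (0,2.6) node[above] {$b+m$}--(2,0.7)--(4,2.6) node[above] {$a-m$};
\draw[very thick] (2,-0.7)--(2,0.7);
\draw[curly] (2,-2.6)--(0.6,0);
\draw[curly] (0.6,0)--(2,2.6);
\node[below] at (2,-2.6) {$c$};
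\end{tikzpicture}
\!\!=\sum_{k-l=m}\ \sum_{\alpha,\beta,\gamma\in P(k,c-l)} c^{K_{k,c-l}}_{\alpha\beta\gamma}\!\!
\begin{tikzpicture}[scale=0.4,baseline=-2pt]
\ladder\ladderdots
\node[below] at (0,-2.6) {$a$}; \node[below] at (3.5,-2.6) {$c$}; \node[below] at (7,-2.6) {$b$};
\node[above] at (0,2.6) {$b+m$}; \node[above] at (7,2.6) {$a-m$};
\node at (0.2,1.1) {$k$}; \node at (6.8,1.1) {$l$};
\node at (2.3,-1.45) {$a-k$}; \node at (2.3,1.45) {$b-l$};
\end{tikzpicture}
\]
where $0\le k\le a$ and $0\le l\le b$ are the thicknesses of the left and right vertical strands. For $k=0$ the inner sum is a single undecorated diagram.
\end{proposition}

\pf Let $W(I,J)$ now denote the total decoration for $|I|=k$ and $|J|=l$. The computation of Section \ref{coeff} again reduces the claim to (\ref{key}), this time with $|S|-|T|=|I|-|J|=m$.

We make the matrices square by adding a border. If $m>0$, put the columns $x^{m-1}p(x),\ldots,xp(x),p(x)$ in front. If $m<0$, put the rows $1,y,\ldots,y^{-m-1}$ on top. Let $[F]'$ be defined like $[F]$, using the bordered matrix.

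First, $[p(x)/(x-y)]'(S,T)=p(S)/R(S,T)$; this is the Cauchy--Vandermonde formula. To check it, divide the row of each $x\in S$ by $p(x)$ and multiply the determinant by $R(S,T)$. The result is a polynomial, alternating in $S$ and in $T$, of the same degree as $\Delta(S)\nabla(T)$. So it is a constant multiple of $\Delta(S)\nabla(T)$. Setting the last variables of $S$ and $T$ equal shows that deleting them preserves the constant. When $S$ or $T$ is empty the constant is $1$.

Second, this bordered matrix is the sum of the bordered matrix of $H$ and the matrix of $G=p(y)/(x-y)$ bordered by zeros. A minor of the latter vanishes if it meets the border. So (\ref{sum}) holds with $[H+G]'$ and $[H]'$ in place of $[F+G]$ and $[F]$, the sum being over $|I|-|J|=m$.

It remains to show that $[H]'=W$, which we do as in Lemma \ref{bez}. For $m>0$, the border columns are $\sum_{u\ge0}x^u\eps_{c-1-u-v}(Z)$ with $v=-m,\ldots,-1$, so they add these values to the chosen exponents $v$. For $m<0$, the border rows use up the exponents $v=0,\ldots,-m-1$. In both cases we are left with a $k\times k$ minor of $[\eps_{c-1-u-v}(Z)]$, with
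\[
u_r=\alpha_r+k-r,\qquad v_s=\beta_{k+1-s}+s-1-m,
\]
multiplied by $\pi_\alpha(I)\pi_\beta(J)$. Here $\alpha,\beta\in P(k)$, and $\pi_\beta(J)$ vanishes if $\beta$ has more than $l$ parts. This minor is the determinant in (\ref{LR}) with $d=c-l$. If $k>0$ and $\beta_1>c-l$, its last column is zero. Otherwise (\ref{LR}) applies, and summing gives $W(I,J)$. For $k=0$ both $[H]'$ and $W$ equal $1$. \eop

\begin{thebibliography}{99}

\bibitem{EKLP} B. Elias, H. Ko, N. Libedinsky and L. Patimo, \emph{The atomic Leibniz rule}, arXiv:2407.13128.

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{KL1} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem{KL3} M. Khovanov and A. Lauda, \emph{A categorification of quantum $sl(n)$}, Quantum Topol. 1 (2010), 1--92.

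\bibitem{KLMS} M. Khovanov, A. Lauda, M. Mackaay and M. Sto\v si\'c, \emph{Extended graphical calculus for categorified quantum $sl(2)$}, Mem. Amer. Math. Soc. 219 (2012), no. 1029.

\bibitem{LP} A. Lascoux and P. Pragacz, \emph{Bezoutians, Euclidean algorithm, and orthogonal polynomials}, Ann. Comb. 9 (2005), 301--319.

\bibitem{La} A. Lauda, \emph{A categorification of quantum $sl(2)$}, Adv. Math. 225 (2010), 3327--3424.

\bibitem{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MM} R. Maksimau and A. Minets, \emph{KLR and Schur algebras for curves and semi-cuspidal representations}, arXiv:2010.01419.

\bibitem{QR} H. Queffelec and D. Rose, \emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality}, arXiv:1405.5920.

\bibitem{RW} L.-H. Robert and E. Wagner, \emph{A closed formula for the evaluation of $\mathfrak{sl}_N$-foams}, arXiv:1702.04140.

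\bibitem{Ro} R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem{St1} M. Sto\v si\'c, \emph{Indecomposable 1-morphisms of $\dot{\U}^+_3$ and the canonical basis of $U_q^+(\mathfrak{sl}_3)$}, arXiv:1105.4458.

\bibitem{St2} M. Sto\v si\'c, \emph{On extended graphical calculus for categorified quantum $sl(n)$}, arXiv:1605.06810.

\bibitem{SW} C. Stroppel and B. Webster, \emph{Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.

\end{thebibliography}

\end{document}
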